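\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,total={7in,10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb F_2}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ex}{ex}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Proper $\{a,b\}$-edge-weightings and locally irregular decompositions\\ of cubic graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge-weighting of a graph is \emph{proper} if the sums of the incident weights differ at the two ends of every edge.
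We prove that there is a constant $g$ such that every cubic graph of girth at least $g$ has a proper edge-weighting with any two given distinct weights.
Equivalently, every such graph decomposes into two locally irregular subgraphs.
This confirms the conjecture of Lu\v{z}ar, Macekov\'a, Rindo\v{s}ov\'a, Sot\'ak, Srokov\'a, and \v{S}torgel that large girth guarantees such a decomposition.
The weights may even be prescribed on all edges incident with a set of vertices at pairwise distance at least $g$.
It follows that the number of proper weightings is exponential in the order of the graph, and that almost all cubic graphs have a proper $\{1,2\}$-edge-weighting.
Our value of $g$ is very large, and the least possible value remains open.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple.
For a graph $G=(V,E)$ and a set $U\subseteq V$, we write $\delta(U)$ for the set of edges with exactly one end in $U$.
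Given distinct real numbers $a$ and $b$, an \emph{$\{a,b\}$-edge-weighting} is a map $w:E\to\{a,b\}$, and the \emph{label} $z(v)$ of a vertex $v$ is the total weight of the edges at $v$.
An edge $uv$ is \emph{proper} if $z(u)\neq z(v)$, and $w$ is \emph{proper} if all edges are.

A graph is \emph{locally irregular} if none of its edges joins two vertices of the same degree.
The least number of locally irregular subgraphs into which the edges of $G$ can be partitioned is denoted by $\chi'_{\mathrm{irr}}(G)$.
A cubic graph has a proper $\{a,b\}$-edge-weighting exactly when $\chi'_{\mathrm{irr}}(G)=2$; see Proposition~\ref{prop:normal}.
Not all cubic graphs have this property.
Lu\v{z}ar, Macekov\'a, Rindo\v{s}ov\'a, Sot\'ak, Srokov\'a, and \v{S}torgel found infinitely many exceptions of girth $4$ and several of girth $5$, and they conjectured that a lower bound on the girth rules out all exceptions~\cite[Section~5]{luzar2023}.
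This paper proves that such a bound exists.

\subsection{Our results}

First, Theorem~\ref{thm:main} gives a constant $g$ such that every cubic graph of girth at least $g$ has a proper $\{a,b\}$-edge-weighting.
No assumption on connectivity or expansion is made.
By Corollary~\ref{cor:irr}, all these graphs satisfy $\chi'_{\mathrm{irr}}(G)=2$.

Second, Theorem~\ref{thm:main} allows the weights to be prescribed arbitrarily on the edges incident with any set of vertices at pairwise distance at least $g$.
Corollary~\ref{cor:irr} deduces that there are at least $2^{n/2^g}$ proper weightings when the graph has $n$ vertices.

Third, short cycles may be permitted as long as they are far from each other, as shown in Theorem~\ref{thm:short}.
Corollary~\ref{cor:random} concludes that a random cubic graph asymptotically almost surely has a proper $\{a,b\}$-edge-weighting.

The constant $g$ is explicit but enormous, and we have not tried to optimize it.
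The examples in~\cite{luzar2023} show that $g$ cannot be smaller than $6$.
We do not decide whether girth $6$ suffices, nor whether large odd girth suffices, a possibility also raised in~\cite{luzar2023}.

\subsection{Motivation and previous results}

The $1$-$2$-$3$ conjecture of Karo\'nski, \L{}uczak, and Thomason~\cite{karonski2004}, proved by Keusch~\cite{keusch2024}, asserts that the weights $1,2,3$ suffice for a proper weighting of any graph without isolated edges.
It is therefore natural to ask when two weights are enough.
Dudek and Wajc showed that this is NP-complete to decide for the weights $1,2$~\cite{dudek2011}, and the problem stays NP-complete on cubic graphs~\cite{dehghan2013,havet2014}.
On the positive side, Addario-Berry, Dalal, and Reed showed that the weights $1,2$ suffice asymptotically almost surely for a random graph with constant edge probability~\cite{addario2008}.
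Thomassen, Wu, and Zhang determined the bipartite graphs for which they suffice~\cite{thomassen2016}.

Locally irregular decompositions were introduced by Baudon, Bensmail, Przyby{\l}o, and Wo\'zniak~\cite{baudon2015}.
Every graph that has such a decomposition has one with at most $18$ parts~\cite{lintzmayer2026}, and with at most $4$ parts if its maximum degree is $3$~\cite{luzar2018}.
Three parts suffice for claw-free cubic graphs, cycle permutation graphs, and generalized Petersen graphs~\cite{luzar2023}.

The optimal value $2$ was known for special families of cubic graphs.
It holds for bipartite cubic graphs~\cite{baudon2015,havet2014}.
Botler and Lomenha recently established it for the flower, Goldberg, Loupekine, and Blanu\v{s}a snarks, and conjectured it for all snarks of girth at least $4$~\cite{botler2026}.
Snarks of arbitrarily large girth exist~\cite{kochol1996}, and Corollary~\ref{cor:irr} verifies their conjecture for those of girth at least $g$.

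Several ideas in our proof have been used before.
Separating the two sides of a bipartition by the parity of the labels, with a local modification when the total parity is wrong, is the standard method for bipartite graphs; see~\cite{thomassen2016}.
Keusch constructed proper weightings from maximum cuts~\cite{keusch2023,keusch2024}.
The sampling argument in Claim~\ref{claim:support} is of the kind used by Katz and Trevisan for locally decodable codes~\cite{katz2000}.
We also rely on transversal theorems of Haxell and of Rado, which are stated below.

\section{Cubic graphs of large girth}\label{sec:main}

This section proves the main theorem.
We begin with the known fact that the values of the two weights do not matter on cubic graphs; see~\cite{baudon2015} and~\cite[Proposition~2.1]{madarasi2026}.

\begin{proposition}\label{prop:normal}
  Let $G$ be cubic, and let $E=E_a\cup E_b$ be a partition.
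  The weighting with value $a$ on $E_a$ and value $b$ on $E_b$ is proper if and only if both $(V,E_a)$ and $(V,E_b)$ are locally irregular.
\end{proposition}
\begin{proof}
  A vertex incident with $i$ edges of $E_b$ is incident with $3-i$ edges of $E_a$ and has label $3a+(b-a)i$.
  Both conditions thus say that adjacent vertices have different values of $i$.
\end{proof}

\begin{theorem}\label{thm:main}
  There is an integer $g$ with the following property.
  Let $a$ and $b$ be distinct real numbers, let $G$ be a cubic graph of girth at least $g$, and let $P\subseteq V$ be a possibly empty set of vertices at pairwise distance at least $g$.
  Then every assignment of weights from $\{a,b\}$ to the edges incident with $P$ extends to a proper $\{a,b\}$-edge-weighting of $G$.
\end{theorem}

By Proposition~\ref{prop:normal}, we may work with the weights $0$ and $1$.
The plan is to take a maximum cut and to make the labels even on one side and odd on the other.
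The edges inside the two sides are kept proper by restricting the weights near them, and the parity requirements then become a linear system over $\F$.
This system need not be solvable.
We therefore construct \emph{switches}, each of which can correct the parity at one vertex at the price of disabling a bounded number of nearby variables.
The main step is a dimension bound, which shows that disabling the variables around $t$ potential switches leaves a space of linear dependencies of dimension at most $t$.
Rado's theorem then selects a set of switches that makes the system solvable.

We use the following two results.
The second is the defect form of Rado's theorem, applied in the quotient by the span of $C_0$.

\begin{theorem}[Haxell~\cite{haxell2001}]\label{thm:haxell}
  In a graph of maximum degree at most $\Delta\geq1$, let $V_1,\dots,V_r$ be disjoint sets of at least $2\Delta$ vertices each.
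  Then there is an independent set consisting of one vertex from each $V_i$.
\end{theorem}

\begin{theorem}[Rado~\cite{rado1942}, Perfect~\cite{perfect1969}]\label{thm:rado}
  Let $C_0$ be a finite set of vectors, and let $(C_s)_{s\in S}$ be a finite family of nonempty finite sets of vectors in the same space.
  The maximum rank of $C_0\cup\{c_s:s\in S\}$ over all choices $c_s\in C_s$ equals
  \[
    \min_{A\subseteq S}\Bigl(|A|+\rank\Bigl(C_0\cup\bigcup_{s\in S\setminus A}C_s\Bigr)\Bigr).
  \]
\end{theorem}

We now fix the constants.
Put
\[
  q=10^4,\qquad \rho=3q,\qquad \kappa=3\cdot2^{\rho},\qquad \eta=\frac1{200\kappa},
\]
and let $\ell\geq1/\eta$ be the least integer satisfying
\begin{equation}\label{eq:ell}
  \bigl(1-\eta^{(q+1)^2}\bigr)^{\ell}\leq\eta .
\end{equation}
Then put
\[
  m=\frac{\kappa\ell}{\eta},\qquad R=4m\rho,\qquad L=9\cdot2^R,\qquad \Lambda=\frac L\eta,\qquad d=3L\rho,\qquad g=5\Lambda L .
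\]
In particular, $g>4\Lambda(q+1)$ and $g>6d$.
For the rest of the section, $G$ and $P$ are as in Theorem~\ref{thm:main}.
Distances are always measured in $G$.
Fewer than $3\cdot2^r$ vertices lie within distance $r$ of any vertex.
Moreover, a connected set $U$ of fewer than $g$ vertices induces a tree, and so $|\delta(U)|=|U|+2$.

\subsection{A maximum cut with short chains}

A \emph{maximum cut} is a map $\sigma:V\to\{0,1\}$ that minimizes the size of the set $M=\{uv\in E:\sigma(u)=\sigma(v)\}$.
Changing $\sigma$ on a set $U$ cannot decrease $|M|$, so
\begin{equation}\label{eq:maxcut}
  2|\delta(U)\cap M|\leq|\delta(U)|\qquad\text{for every }U\subseteq V.
\end{equation}
Taking $|U|=1$ shows that $M$ is a matching.
Let $X=V\setminus V(M)$, and define the \emph{excess} of a set $U$ by $\ex(U)=|U\cap V(M)|-|U\cap X|$.

\begin{lemma}\label{lem:excess}
  If $U$ is connected in $G-M$ and $|U|<g$, then $\ex(U)\leq2$.
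\end{lemma}
\begin{proof}
  The set $U$ induces a tree in $G$, and this tree has no edge in $M$ because $U$ is connected in $G-M$.
  Hence $|\delta(U)\cap M|=|U\cap V(M)|$, and~\eqref{eq:maxcut} gives $2|U\cap V(M)|\leq|U|+2$.
\end{proof}

A \emph{joint} is an edge outside $M$ with both ends in $V(M)$.
Two adjacent joints would span a set of excess $3$, so the joints form a matching.
The components of $G[V(M)]$ are therefore paths and cycles in which edges of $M$ alternate with joints.
We call them \emph{chains}.
The \emph{ends} of a chain are its vertices that are incident with no joint.

\begin{lemma}\label{lem:chains}
  There is a maximum cut in which every chain is a path with at most $q$ vertices.
\end{lemma}
\begin{proof}
  Start with any maximum cut $\sigma$.
  Say that two distinct joints \emph{conflict} if their distance is at most $4$, or if there is a chain such that each of the two joints is within distance $2$ of one of its ends.
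  There are at most $62$ vertices within distance $4$ of an edge, at most $14$ within distance $2$ of an edge, and at most $10$ within distance $2$ of a vertex.
  Thus a joint conflicts with at most $62+14\cdot2\cdot10<350$ others.
  Along each chain, divide the joints into groups of $700$ consecutive joints, leaving fewer than $700$ unused.
  By Theorem~\ref{thm:haxell}, there is a conflict-free set $F$ consisting of one joint from each group.

  Obtain $\sigma'$ by changing $\sigma$ at both ends of every joint in $F$, and let $M'$ be the corresponding edge set.
  Consider $f=uv\in F$.
  The edges adjacent to $f$ are $uu',vv'\in M$ and two edges $uu'',vv''$ with $u'',v''\in X$.
  In $M'$, the first two are replaced by the last two.
  Hence $\sigma'$ is also a maximum cut.
  Put $Q_f=\{u'',u,v,v''\}$, and obtain $Y$ from $V(M)$ by deleting $u',u,v,v'$ for every $f\in F$.
  Then $V(M')=Y\cup\bigcup_{f\in F}Q_f$.
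  Call the components of $G[Y]$ \emph{remnants}.
  A remnant lies in a chain of $\sigma$ and contains no entire group, so it has fewer than $2100$ joints and at most $4200$ vertices.

  Suppose that $y\in Y$ has a neighbor in $Q_f$.
  No neighbor of $u$ or $v$ lies in $Y$, so we may assume that $y$ is adjacent to $u''$.
  Then $yu''$ is a joint of $\sigma'$.
  We show that $y$ is an end of a chain of $\sigma$.
  Otherwise, let $yy'$ be a joint of $\sigma$.
  If $y'\in Y$, then $yy'$ is a second joint of $\sigma'$ at $y$, which is impossible.
  Thus $y'$ is one of the four vertices deleted for some $f'\in F$.
  If $f'\neq f$, then $f$ and $f'$ are at distance at most $4$, and if $f'=f$, then $G$ has a cycle of length at most $5$.
  Both alternatives are excluded.

  Since $y$ is within distance $2$ of $f$ and $F$ is conflict-free, each remnant is adjacent to at most one set $Q_f$.
  Distinct sets $Q_f$ are nonadjacent, and so are distinct remnants.
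  Each chain of $\sigma'$ is therefore either a remnant or the union of one path $Q_f$ and at most two remnants.
  It has at most $8404\leq q$ vertices, and it is a path because $g>q$.
\end{proof}

From now on, $\sigma$ is a maximum cut given by Lemma~\ref{lem:chains}.

\subsection{The parity system}

A vertex $v$ is \emph{correct} under a $\{0,1\}$-edge-weighting if $z(v)\equiv\sigma(v)\pmod2$.
An edge outside $M$ is proper whenever both of its ends are correct.

Let $H=G[X]$.
A \emph{variable} is either an edge of $H$ or a chain.
An edge of $H$ \emph{belongs} to itself, and an edge incident with a chain belongs to that chain.
In this way, every edge of $G$ belongs to exactly one variable.
The \emph{ports} of an edge of $H$ are its two ends, and the ports of a chain are its neighbors in $X$.
We write $\partial e\subseteq X$ for the set of ports of a variable $e$.
A variable has at most $q+2$ ports, and they are at pairwise distance at most $q+1$.
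By the girth assumption, exactly one edge at each port belongs to the variable.
Thus every vertex of $X$ is a port of exactly three variables.

Each variable has two \emph{states}, which are weightings of the edges belonging to it.
The states of an edge of $H$ are its two possible weights.
For a chain $Q$, choose one class $I$ of the bipartition of the path $Q$.
At each $x\in I$, give all three edges weight $\sigma(x)$.
At each other vertex $x$ of $Q$, give the edge in $M$ weight $\sigma(x)$ and the other two edges weight $1-\sigma(x)$.
These instructions agree on every edge of $Q$, since such an edge has exactly one end in $I$ and $\sigma$ differs at its ends exactly when it is a joint.
The labels are $3\sigma(x)$ for $x\in I$ and $2-\sigma(x)$ for the other vertices of $Q$.
The two choices of $I$ give the two states, and we obtain the following properties.
\begin{itemize}
  \item[(V1)] In either state of a chain, all its vertices are correct and all edges between them are proper.
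  \item[(V2)] Changing the state of a variable $e$ changes the parity of the label at the vertices of $\partial e$ and nowhere else.
\end{itemize}

We next use maximality of the cut to control the small components of $H$.
A vertex of $X$ is \emph{small} if its component in $H$ has fewer than $L$ vertices, and \emph{large} otherwise.
Consider an edge $xu$ with $x\in X$ and $u\in V(M)$, and let $uy$ be the other edge at $u$ outside $M$.
We call $xu$ \emph{tight} if $y\in V(M)$ or $y$ is small.

\begin{lemma}\label{lem:tight}
  Let $Y\subseteq X$ be connected in $H$, with $|Y|\leq\Lambda$.
  Then the number of tight edges in $\delta(Y)$ is at most the number of edges of $H$ in $\delta(Y)$.
\end{lemma}
\begin{proof}
  Denote these two numbers by $f$ and $h$.
  There are $|Y|+2-h$ edges $xu$ with $x\in Y$ and $u\in V(M)$.
  For each of them, with $y$ as above, define a set $U_{xu}$ as follows.
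  If $xu$ is not tight, let $U_{xu}=\{u\}$, which has excess $1$.
  If $y\in V(M)$, let $U_{xu}=\{u,y\}$, which has excess $2$.
  If $y$ is small, let $U_{xu}$ consist of the component $K$ of $H$ containing $y$ together with its neighbors.
  By the girth assumption, $K$ has exactly $|K|+2$ neighbors and does not contain $x$, so again the excess is $2$.

  In each case, $U_{xu}$ is connected in $G-M$, contains $u$ but not $x$, and has at most $2L$ vertices.
  The union $U$ of $Y$ and all these sets has at most $\Lambda+2L(\Lambda+2)<g$ vertices, so it induces a tree.
  In this tree, the edge $xu$ separates $U_{xu}$ from $Y$, and hence the union is disjoint.
  Lemma~\ref{lem:excess} gives $2\geq\ex(U)=-|Y|+(|Y|+2-h)+f$, that is, $f\leq h$.
\end{proof}

Applying Lemma~\ref{lem:tight} to the components of $H$ with fewer than $L$ vertices shows that no tight edge is incident with a small vertex.
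Consequently, a small port of a chain is adjacent to an end of the chain, and the other port adjacent to that end is large.
A chain thus has at most two small ports.
If it has two, we call it a \emph{link}.
A link has a small port at each end, so every large port of a link is attached to it by a tight edge.

Let $J$ be the graph on $X$ obtained from $H$ by adding every link as an edge between its two small ports.
The edges of $J$ are variables, and $J$ has maximum degree at most $3$.
A component of $J$ either is a component of $H$ consisting of large vertices, or has only small vertices.
Call it \emph{minor} if it has fewer than $L$ vertices.
A cycle of length $j$ in $J$ yields a cycle of length at most $j(q+1)$ in $G$, so minor components are trees.
Counting the three variables at each vertex gives the following property.
\begin{itemize}
  \item[(V3)] For a minor component $K$, exactly $|K|+2$ variables have a port in $K$ and are not edges of $K$.
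  Each of them is a chain with exactly one small port.
\end{itemize}

\subsection{Regions and switches}

Fix $s\in V$.
The vertices within distance $g/3$ of $s$ induce a tree, which we root at $s$.
Depths, parents, children, and descendants refer to this tree, and a vertex counts as its own descendant.
If $x\in X$ has depth at most $g/4$, a variable is \emph{outward at $x$} if an edge from $x$ to one of its children belongs to it.
All other ports of such a variable are descendants of $x$.

Suppose that either $u=s$, or $s\in X$ and $u$ is a neighbor of $s$.
The \emph{region} $T=T(s,u)$ consists of the descendants of $u$ of depth at most $q+6$, together with the vertices of all chains that contain or are adjacent to one of them.
If $u\neq s$, then no chain contains $s$.
Hence $T$ always consists of descendants of $u$, and the following properties hold.
\begin{itemize}
  \item[(T1)] The set $T\cup\{s\}$ is connected, every neighbor of $T$ outside $T$ lies in $X$, and all vertices in or adjacent to $T$ have depth at most $2q+7\leq\rho$.
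  \item[(T2)] A vertex of $T$ with a neighbor outside $T\cup\{s\}$ has depth at least $q+6$.
\end{itemize}
A $\{0,1\}$-weighting of the edges incident with $T$ is \emph{valid} if all edges inside $T$ are proper and every vertex of $T$ with a neighbor outside $T$ is correct.
Part~(ii) of the next lemma provides the switch.

\begin{lemma}\label{lem:switch}
  Let $T=T(s,u)$ be a region.
  \begin{itemize}
    \item[\textup{(i)}] If $u=s$, then every weighting of the three edges at $s$ extends to a valid weighting.
    \item[\textup{(ii)}] If $u\neq s$, then there are two valid weightings whose restrictions to $\delta(T)$ differ exactly on $su$.
  \end{itemize}
\end{lemma}
\begin{proof}
  We first weight the edges at a few \emph{initial} vertices.
  In case~(i), the only initial vertex is $s$.
  In case~(ii), let $v$ and $y$ be the children of $u$, and let $v_1$ and $v_2$ be the children of $v$.
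  The initial vertices are $u,v,v_1,v_2$.
  If $\sigma(u)=0$, give weight $0$ to $vv_1$ and $vv_2$, and give weight $1$ to $uy$ and to the four edges from $v_1$ and $v_2$ to their children.
  Let $(w(su),w(uv))$ be either $(0,1)$ or $(1,0)$.
  Under both choices, $z(u)=z(v_1)=z(v_2)=2$ and $z(v)\in\{0,1\}$.
  Thus $u$ is correct and the edges between initial vertices are proper.
  If $\sigma(u)=1$, complement all these weights, which replaces each label $z$ by $3-z$.

  Process the other vertices of $T$ in order of increasing depth.
  Let $x$ be the current vertex, let $x'$ be its parent, and put $t=\sigma(x)$.
  The values $w(xx')$ and $z(x')$ are already known, and we weight the two edges from $x$ to its children as follows.
  \[
    \begin{array}{c|cc|cc}
      \text{case} & w(xx') & z(x') & \text{new weights} & z(x)\\ \hline
      1 & t & \neq3t & t,\ t & 3t\\
      2 & t & =3t & 1-t,\ 1-t & 2-t\\
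      3 & 1-t & \neq2-t & t,\ 1-t & 2-t\\
      4 & 1-t & =2-t & 1-t,\ 1-t & 3-3t
    \end{array}
  \]
  In case~3, if one of the two edges lies in $M$, then that edge receives weight $t$.
  In every case $xx'$ is proper, and $x$ is correct except in case~4.

  Suppose that $x\in T$ is incorrect and has depth at least $6$.
  Let $x'$ be its parent and $x''$ its grandparent; none of these three vertices is initial.
  With $t=\sigma(x)$, we have $w(xx')=1-t$ and $z(x')=2-t\in\{1,2\}$.
  Hence $x'$ was processed in case~2 or~3, so it is correct and $\sigma(x')=t$.
  It follows that $xx'\in M$, and the weight of this edge excludes case~3 for $x'$.
  Therefore $z(x'')=3t$.
  Since $M$ is a matching, $\sigma(x'')=1-t$, and so $x''$ is incorrect.

  Repeating this argument shows that $x$ and all its ancestors of depth at least $6$ lie in $V(M)$, and hence in one chain.
  The depth of $x$ is thus at most $q+5$.
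  By~(T2), and since $u$ is correct in case~(ii), the weighting is valid.

  In case~(ii), the table never refers to $w(su)$, $w(uv)$, or $z(v)$.
  The two initial choices therefore lead to weightings that differ only on $su$ and on the edge $uv$ inside $T$.
\end{proof}

A variable \emph{meets} $T$ if one of its vertices lies in $T$.
By~(T1), a chain meeting $T$ is contained in $T$, and the edges belonging to the variables that meet $T$ are exactly the edges incident with $T$.
For each $x\in T\cap X$, choose a variable $e_x$ that is outward at $x$.
Let $Z(s,u)$ be the set of variables that meet $T$ and are not among the chosen variables $e_x$.
All ports of the variables in $Z(s,u)$ are within distance $\rho$ of $s$.
We also have the following property.
\begin{itemize}
  \item[(T3)] At every $x\in X$ of depth at most $g/4$, there is an outward variable that is not in $Z(s,u)$.
\end{itemize}
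Indeed, if $x\in T$, we take $e_x$.
If $x=s\notin T$, we use an edge to a child other than $u$.
In the remaining case, no descendant of $x$ lies in $T$ because $T\cup\{s\}$ is connected, so either outward variable will do.

\subsection{A dimension bound}

Partition each component of $J$ that is not minor into \emph{blocks}, which are sets of between $L$ and $3L$ vertices that are connected in $J$.
To do so, root a spanning tree of the component at a leaf, and repeatedly split off a minimal rooted subtree with at least $L$ vertices.
Such a subtree has at most $2L-1$ vertices, and the final remainder of fewer than $L$ vertices can be added to the last subtree.
Any two vertices of a block or of a minor component are at distance at most $3L(q+1)$.

Each block is within distance $R$ of at most one vertex of $P$.
It therefore has at least $L-3\cdot2^R=6\cdot2^R$ vertices at distance greater than $R$ from $P$.
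Apply Theorem~\ref{thm:haxell} to these sets, in the graph joining two vertices when their distance is at most $R$.
We obtain a set $S\subseteq X\setminus P$ of \emph{sites}, one in each block, such that the vertices of $S\cup P$ are at pairwise distance greater than $R$.

For $s\in P$, put $T_s=T(s,s)$ and $Z_s=Z(s,s)$.
For $s\in S$, choose a neighbor $u$ and put $T_s=T(s,u)$ and $Z_s=Z(s,u)$.
The sets $Z_s$ are pairwise disjoint.
The \emph{equation} of a variable $e$ is the condition $\sum_{x\in\partial e}\varphi(x)=0$ on a vector $\varphi\in\F^X$.
For $A\subseteq S\cup P$, define $Z_A=\bigcup_{s\in A}Z_s$ and
\[
  D(A)=\bigl\{\varphi\in\F^X:\ \varphi\text{ satisfies the equation of every variable outside }Z_A,\text{ and }\varphi=0\text{ on }S\setminus A\bigr\}.
\]
The \emph{support} $\supp D$ of a subspace $D\subseteq\F^X$ is the set of vertices at which some member of $D$ is nonzero.
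The next two lemmas show that the support of $D(A)$ stays near $A$, but cannot be confined to the vicinity of a single vertex of $A$.

\begin{lemma}\label{lem:near}
  Every vertex of $\supp D(A)$ is within distance $d$ of a vertex of $A$.
  In particular, $D(\emptyset)=\{0\}$.
\end{lemma}
\begin{proof}
  Let $\varphi\in D(A)$, and suppose that no vertex of $A$ is within distance $d$ of $x\in X$.
  Since $d-\rho\geq7L(q+1)$, the vector $\varphi$ vanishes at all sites within distance $7L(q+1)$ of $x$ and satisfies the equations of all variables with a port within this distance.

  Let $y$ be a large vertex within distance $4L(q+1)$ of $x$.
  The block of $y$ is connected in $H$, so $\varphi$ is constant on it.
  The block contains a site, and hence $\varphi(y)=0$.
  This settles the case in which $x$ is large.

  If $x$ is small, let $K$ be the block or minor component containing it.
  We have just shown that $\varphi$ vanishes at the large ports of all variables with a port in $K$.
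  The equations of the edges of $J$ within $K$ therefore make $\varphi$ constant on $K$.
  If $K$ is a block, this constant is zero because of its site.
  If $K$ is minor, it is zero by the equation of any chain given by~(V3).
\end{proof}

\begin{lemma}\label{lem:outward}
  Let $s\in A$, and suppose that $\varphi\in D(A)$ is nonzero at a vertex within distance $\rho$ of $s$.
  Let $j\geq1$ be an integer such that $j\rho\leq g/4$ and all other vertices of $A$ are at distance greater than $(j+1)\rho$ from $s$.
  Then, for every $i\in\{1,\dots,j\}$, the vector $\varphi$ is nonzero at a vertex whose distance from $s$ lies in $(i\rho,(i+1)\rho]$.
\end{lemma}
\begin{proof}
  Measure depth from $s$, and let $x$ be a vertex of depth at most $j\rho$ with $\varphi(x)\neq0$.
  By~(T3), some variable $e\notin Z_s$ is outward at $x$.
  Since $x$ is at distance greater than $\rho$ from $A\setminus\{s\}$, we have $e\notin Z_A$.
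  The equation of $e$ gives another port at which $\varphi$ is nonzero.
  Its depth exceeds that of $x$ by at least $1$ and at most $q+1\leq\rho$.
  Starting at depth at most $\rho$ and repeating this step until the depth exceeds $j\rho$, we visit each of the stated intervals.
\end{proof}

\begin{lemma}\label{lem:dimension}
  For every $A\subseteq S\cup P$, we have $\dim D(A)\leq|A|/2$.
\end{lemma}
\begin{proof}
  Put $N=\kappa|A|$ and $Z=Z_A$.
  We pass to subspaces $D(A)\supseteq D_1\supseteq D_2\supseteq D_3$ of small codimension, until the support is small enough for Lemma~\ref{lem:outward} to bound the remaining dimension.

  \emph{Mark} the vertices of $X$ within distance $\rho$ of $A$.
  There are at most $N$ of them, and they include all sites in $A$ and all ports of variables in $Z$.
  In particular,
  \begin{equation}\label{eq:incidences}
    \sum_{e\in Z}|\partial e|\leq3N .
  \end{equation}

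  Obtain $H_0$ from $H$ by deleting the edges in $Z$.
  Every member of $D(A)$ is constant on each component of $H_0$.
  It vanishes on every block of large vertices with no marked vertex, since such a block is connected in $H_0$ and its site is not in $A$.
  Hence $\supp D(A)$ has at most $3LN$ large vertices, and it contains at most $3LN/\Lambda=3\eta N$ components of $H_0$ with more than $\Lambda$ vertices.
  Let $D_1$ consist of the members of $D(A)$ that vanish on these components.
  Then
  \begin{equation}\label{eq:D1}
    \dim D(A)\leq\dim D_1+3\eta N .
  \end{equation}

  Call a link \emph{spoiled} if one of its large ports lies in $\supp D_1$.

  \begin{claim}\label{claim:spoiled}
    At most $3N$ links are spoiled.
  \end{claim}
  \begin{proof}
    The support of $D_1$ is a union of components of $H_0$ with at most $\Lambda$ vertices each.
    Every edge of $H$ leaving one of them lies in $Z$.
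    By Lemma~\ref{lem:tight} and~\eqref{eq:incidences}, at most $3N$ tight edges are incident with $\supp D_1$.
    At least one of these edges belongs to each spoiled link.
  \end{proof}

  Mark also the two small ports of every spoiled link, so that at most $7N$ vertices are marked in total.
  Obtain $J_0$ from $J$ by deleting the spoiled links and the edges in $Z$.
  Every member of $D_1$ is constant on each component of $J_0$, and it vanishes on every block with no marked vertex.
  Thus at most $21LN$ vertices of $\supp D_1$ lie in blocks.
  A component of $J_0$ with more than $\Lambda$ vertices is covered by blocks, so $\supp D_1$ contains at most $21\eta N$ such components.
  Let $D_2$ consist of the members of $D_1$ that vanish on them.
  Then
  \begin{equation}\label{eq:D2}
    \dim D_1\leq\dim D_2+21\eta N .
  \end{equation}

  A \emph{piece} is a component of $J_0$ contained in $\supp D_2$.
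  For a piece $Y$ and $\varphi\in D_2$, let $\varphi(Y)$ denote the constant value of $\varphi$ on $Y$.
  An \emph{exit} of $Y$ is a variable that has a port in $Y$ and is not an edge of $Y$.
  No exit is an edge of $J_0$, because the large ports of an unspoiled link lie in no piece.
  Since $|Y|\leq\Lambda$, the girth assumption implies that $Y$ is a tree and that each exit has only one port in $Y$.
  Hence $Y$ has exactly $|Y|+2$ exits.

  A piece is \emph{marked} if it contains a marked vertex, so there are at most $7N$ marked pieces.
  An unmarked piece is an entire component of $J$, since no edge of $J$ at its vertices was deleted.
  It contains no block, because $D_2$ vanishes on blocks with no marked vertex.
  It is therefore a minor component.
  In particular, every piece containing a large vertex is marked.
  Each exit of an unmarked piece lies outside $Z$ and, by~(V3), has exactly one small port.

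  \begin{claim}\label{claim:support}
    There is a subspace $D_3\subseteq D_2$ with $\dim D_2\leq\dim D_3+17\eta N$ and $|\supp D_3|\leq28\ell N$.
  \end{claim}
  \begin{proof}
    Let $Y$ be a marked piece and let $e\notin Z$ be an exit of $Y$.
    The equation of $e$ expresses $\varphi(Y)$ as the sum of the values on the other pieces with exit $e$.
    For each unmarked piece $K$ among them, choose an exit $e'\neq e$ of $K$, and use the equation of $e'$ to replace $\varphi(K)$ by the sum of the values on the other pieces with exit $e'$.
    These pieces contain large vertices, so they are marked.

    The bipartite incidence graph of pieces and exits has no cycle of length at most $8$, since such a cycle would yield a cycle of length at most $4\Lambda(q+1)<g$ in $G$.
    Consequently, no piece occurs twice in the expressions obtained from the exits of $Y$.
    We thus have pairwise disjoint sets $W_{Y,e}$, each consisting of at most $(q+1)^2$ marked pieces, such that
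    \begin{equation}\label{eq:recover}
      \varphi(Y)=\sum_{Y'\in W_{Y,e}}\varphi(Y')\qquad\text{for all }\varphi\in D_2 .
    \end{equation}

    Select each marked piece independently with probability $\eta$.
    Say that a marked piece $Y$ is \emph{missed} if it has at least $\ell$ exits outside $Z$, but none of its sets $W_{Y,e}$ is entirely selected.
    By disjointness and~\eqref{eq:ell}, each marked piece is missed with probability at most $\eta$.
    Fix an outcome in which at most $2\eta\cdot7N=14\eta N$ pieces are selected or missed.
    By~\eqref{eq:incidences}, at most $3N/\ell\leq3\eta N$ pieces have at least $\ell$ exits in $Z$.
    Let $D_3$ consist of the members of $D_2$ that vanish on these pieces and on all selected and missed pieces.
    Its codimension in $D_2$ is at most $17\eta N$.

    By construction and~\eqref{eq:recover}, the space $D_3$ vanishes on every marked piece with at least $2\ell$ exits.
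    The marked pieces in $\supp D_3$ therefore have at most $14\ell N$ exits in total.
    Now let $e$ be an exit of an unmarked piece in $\supp D_3$.
    The equation of $e$ shows that another port of $e$ lies in $\supp D_3$.
    This port is large, so $e$ is also an exit of a marked piece in $\supp D_3$.
    Since $e$ has only one small port, it is an exit of only one unmarked piece.
    Hence the unmarked pieces in $\supp D_3$ also have at most $14\ell N$ exits in total.
    Every piece has fewer vertices than exits, and the claim follows.
  \end{proof}

  Let $A'$ be the set of vertices of $A$ within distance $\rho$ of $\supp D_3$.
  For each $s\in A'$, Lemma~\ref{lem:outward} with $j=m$ gives $m$ vertices of $\supp D_3$ within distance $(m+1)\rho\leq R/2$ of $s$.
  These sets are disjoint for distinct $s$, so $|A'|\leq28\ell N/m$.
  If $\varphi\in D_3$ vanishes at all vertices within distance $\rho$ of $A'$, then it vanishes at all vertices within distance $\rho$ of $A$.
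  It then lies in $D(\emptyset)$, and so it is zero by Lemma~\ref{lem:near}.
  Therefore $\dim D_3\leq\kappa|A'|\leq28\eta N$.
  Together with~\eqref{eq:D1}, \eqref{eq:D2}, and Claim~\ref{claim:support}, this gives
  \[
    \dim D(A)\leq(3+21+17+28)\eta N=\frac{69}{200}|A|\leq\frac{|A|}2 .\qedhere
  \]
\end{proof}

The vertices of $P$ provide no switches, so we need a bound in which they are not counted.

\begin{lemma}\label{lem:hall}
  For every $A\subseteq S$, we have $\dim D(A\cup P)\leq|A|$.
\end{lemma}
\begin{proof}
  Let $P'$ be the set of vertices of $P$ within distance $\rho$ of $\supp D(A\cup P)$.
  For $p\in P\setminus P'$, all members of $D(A\cup P)$ vanish at the ports of the variables in $Z_p$.
  Hence $D(A\cup P)=D(A\cup P')$.

  Suppose that some $p\in P'$ has no vertex of $A$ within distance $3d$.
  Lemma~\ref{lem:outward} with $j=3L$ gives a vertex of $\supp D(A\cup P)$ whose distance from $p$ lies in $(d,2d]$.
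  This vertex is at distance greater than $d$ from every vertex of $A\cup P$, contrary to Lemma~\ref{lem:near}.
  Thus every $p\in P'$ is within distance $3d$ of a vertex of $A$, and these vertices are distinct for distinct $p$ because $6d<g$.
  It follows that $|P'|\leq|A|$, and Lemma~\ref{lem:dimension} gives $\dim D(A\cup P')\leq|A|$.
\end{proof}

\subsection{Assembling the weighting}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Write $\one_U\in\F^X$ for the indicator vector of $U\subseteq X$, and put
  \[
    C_0=\{\one_{\partial e}:e\notin Z_{S\cup P}\},\qquad
    C_s=\{\one_{\partial e}:e\in Z_s\}\cup\{\one_{\{s\}}\}\quad(s\in S).
  \]
  For $A\subseteq S$, the vectors orthogonal to $C_0\cup\bigcup_{s\in S\setminus A}C_s$ are exactly the members of $D(A\cup P)$.
  By Lemma~\ref{lem:hall}, this union has rank at least $|X|-|A|$.
  Theorem~\ref{thm:rado} therefore gives vectors $c_s\in C_s$ that, together with $C_0$, span $\F^X$.
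  Let $A=\{s\in S:c_s=\one_{\{s\}}\}$.
  Then $\F^X$ is spanned by the vectors $\one_{\partial e}$ with $e\notin Z_{A\cup P}$ and the vectors $\one_{\{s\}}$ with $s\in A$.

  Let $T=\bigcup_{s\in A\cup P}T_s$.
  These regions are pairwise disjoint and nonadjacent, and $T$ contains no vertex of $A$.
  Use Lemma~\ref{lem:switch} to give each of them a valid weighting, extending the prescribed weights when $s\in P$ and using one of the two weightings of the switch when $s\in A$.
  Every remaining edge belongs to a variable that does not meet $T$, and we put each such variable in an arbitrary state.
  Let $B$ be the set of incorrect vertices of $X\setminus T$.
  There are a set $F$ of variables outside $Z_{A\cup P}$ and a set $A'\subseteq A$ such that
  \begin{equation}\label{eq:correction}
    \one_B=\sum_{e\in F}\one_{\partial e}+\sum_{s\in A'}\one_{\{s\}} .
  \end{equation}

  We show that no variable in $F$ meets $T$.
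  Suppose that one meets $T_s$, where $s\in A\cup P$.
  Every variable in $F$ meeting $T_s$ has the form $e_x$ with $x\in T_s\cap X$; choose one for which $x$ is closest to $s$.
  Any other variable in $F$ with port $x$ would also meet $T_s$, so it would equal $e_y$ for a proper ancestor $y$ of $x$.
  By the choice of $x$, there is no such variable.
  The right-hand side of~\eqref{eq:correction} thus has value $1$ at $x$, although $x\notin B$, which is a contradiction.

  Change the state of every variable in $F$, and pass to the other valid weighting of $T_s$ for every $s\in A'$.
  The prescribed weights are unaffected.
  By~(V2), Lemma~\ref{lem:switch}(ii), and~\eqref{eq:correction}, all vertices of $X\setminus T$ are now correct.
  By~(V1), so are all vertices of $V(M)\setminus T$.

  Edges inside $T$ are proper by validity.
  An edge of $M$ that is not inside $T$ lies in a chain disjoint from $T$, so it is proper by~(V1).
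  Every other edge lies outside $M$, and each of its ends either lies outside $T$ or has a neighbor outside $T$.
  Both ends are then correct, and the edge is proper.
\end{proof}

\section{Decompositions, short cycles, and random cubic graphs}

We first translate Theorem~\ref{thm:main} into the language of decompositions, and then use the prescribed weights to accommodate short cycles.
Throughout this section, $g$ is the constant from that theorem, and $a$ and $b$ are distinct real numbers.

\begin{corollary}\label{cor:irr}
  Every cubic graph $G$ of girth at least $g$ satisfies $\chi'_{\mathrm{irr}}(G)=2$.
  If $G$ has $n$ vertices, then it has at least $2^{n/2^g}$ proper $\{a,b\}$-edge-weightings.
\end{corollary}
\begin{proof}
  A cubic graph is not locally irregular, so the first statement follows from Proposition~\ref{prop:normal} and Theorem~\ref{thm:main} with $P=\emptyset$.
  For the second, let $P$ be a maximal set of vertices at pairwise distance at least $g$.
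  Every vertex is within distance $g$ of $P$, so $|P|\geq n/(3\cdot2^g)$.
  Each of the $2^{3|P|}$ weightings of the edges incident with $P$ has a proper extension.
\end{proof}

\begin{theorem}\label{thm:short}
  Let $G$ be a cubic graph in which any two distinct cycles of length less than $2g$ are at distance at least $g$.
  Then $G$ has a proper $\{a,b\}$-edge-weighting.
\end{theorem}
\begin{proof}
  We again use the weights $0$ and $1$.
  Call a cycle \emph{short} if its length is less than $g$.
  The short cycles are vertex-disjoint.
  Let $P$ be the set of their vertices, and obtain $G_0$ from $G$ by deleting their edges.
  Then $G_0$ has no short cycle, and every vertex of $P$ has degree $1$ in $G_0$.
  Vertices on different short cycles are at distance at least $g$.
  Two vertices on the same short cycle $C$ are also at distance at least $g$ in $G_0$, since a shorter path between them, together with an arc of $C$, would form another cycle of length less than $2g$ that meets $C$.

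  We prescribe the weights of the edges incident with each short cycle $C=v_1\dots v_r$ so that the edges of $C$ are proper.
  If $r$ is even, give the edges of $C$ weight $0$, and give the edges leaving $C$ the weights $0$ and $1$ alternately.
  If $r$ is odd, give $v_1v_2$ weight $1$ and the other edges of $C$ weight $0$, and give the edge leaving $C$ at $v_i$ weight $1$ exactly when $i$ is even.
  The labels along $C$ are then $1,2,0,1,0,\dots,1,0$.

  For each $p\in P$, take a new cubic graph of girth at least $g$, which exists by~\cite{erdos1963}, subdivide one of its edges, and identify the subdividing vertex with the vertex $p$ of $G_0$.
  The resulting graph $G^*$ is cubic and has girth at least $g$, and the vertices of $P$ are at pairwise distance at least $g$ in it.
  At each $p\in P$, keep the weight prescribed for the edge of $G_0$, and transfer the weights of the two deleted edges to the two new edges.
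  Theorem~\ref{thm:main} extends this assignment to a proper weighting of $G^*$.
  Its restriction to $G_0$, together with the prescribed weights on the short cycles, gives every vertex of $G$ the same label as in $G^*$.
  Hence all edges of $G$ are proper.
\end{proof}

\begin{corollary}\label{cor:random}
  A uniformly random cubic graph $G$ on $n$ labeled vertices has a proper $\{a,b\}$-edge-weighting, and thus satisfies $\chi'_{\mathrm{irr}}(G)=2$, with probability tending to $1$ as $n\to\infty$ through even values.
\end{corollary}
\begin{proof}
  If the hypothesis of Theorem~\ref{thm:short} fails, then the two cycles and a shortest path between them form a subgraph with at most $5g$ vertices and more edges than vertices.
  There are finitely many such graphs, and a random cubic graph asymptotically almost surely contains none of them~\cite[Section~2]{wormald1999}.
\end{proof}

\end{document}
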